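# Tight space bounds for the Gaussian diversity index in data streams

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to a constant factor, the one-pass space complexity of approximating the Gaussian diversity index of $n$ points in fixed dimension $d$. For $n^{-1/2+\gamma}\le\epsilon\le 1/12$ it is
$$\Theta\!\left(\epsilon^{-2}\,\frac{(\log n)^d}{(\log\log n)^{d/2-1}}\right)\ \text{bits}.$$
The previous bounds were $O(\epsilon^{-2d-4}\log^{O(d)}(n/\epsilon))$ words and $\Omega(\log^{d/2}n)$ bits. We also estimate the $p$-th Gaussian density moment, for integers $p\ge2$, in $\tilde O(\epsilon^{-2}n^{1-2/(p+1)})$ space. This matches the known lower bound up to logarithmic factors. These results close both quantitative gaps left open by Zhang [1].

## 1. Introduction

Let $P=(x_1,\dots,x_m)$, with $1\le m\le n$, be a stream of points in $\mathbb R^d$, where $d$ is fixed. We measure lengths in units of $\sqrt2\sigma$, so the Gaussian kernel of bandwidth $\sigma$ is $K(x,y)=e^{-|x-y|^2}$. The densities, the diversity index and the density moments are
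$$D_i=\sum_jK(x_i,x_j),\qquad \mathrm{DI}(P)=\sum_i\frac1{D_i},\qquad M_p(P)=\sum_iD_i^p .$$
The last two are similarity-aware versions of the number of distinct elements and of the frequency moment $F_{p+1}$.

### Previous results

For general similarity functions, approximating DI takes $\Omega(n)$ bits in one pass (Liu and Zhang [2]), and even in two passes (Zhang [3]). For the Gaussian kernel, the best bounds we know of are those of Zhang [1]:

| | Upper bound (words) | Lower bound (bits) |
|---|---|---|
| DI | $O(\epsilon^{-2d-4}\log^{O(d)}(n/\epsilon))$ | $\Omega(\log^{d/2}n)$ for $\epsilon=0.01$ |
| $M_p$, integer $p\ge2$ | $O(\epsilon^{-2}n^{1-1/(p+1)}\log n)$ | $\Omega(\epsilon^{-2}n^{1-2/(p+1)}/\log n)$ for $C_pn^{-1/(p+1)}\le\epsilon\le\frac1{20}$ |

The proof of the first upper bound gives an exponent of about $4d+1$ on the logarithm. Closing each of the two gaps is posed as an open problem in [1].

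### New results

**Theorem 1.** Fix $d\ge1$, and put
$$s(n,\epsilon)=\epsilon^{-2}\,\frac{(\log n)^d}{(\log\log n)^{d/2-1}}.$$

(a) For every $0<\epsilon<1/2$, a one-pass algorithm using $O(s(n,\epsilon))$ bits outputs $(1\pm\epsilon)\mathrm{DI}(P)$ with probability at least $0.9$.

(b) Fix $\gamma>0$. For $n^{-1/2+\gamma}\le\epsilon\le1/12$, every one-pass algorithm that outputs $(1\pm\epsilon)\mathrm{DI}(P)$ with probability at least $2/3$ uses $\Omega(s(n,\epsilon))$ bits.

**Theorem 2.** Fix $d\ge1$ and an integer $p\ge2$. For $0<\epsilon<1/2$, a one-pass algorithm using
$$O\!\left(n^{1-2/(p+1)}\left(\epsilon^{-2}+\epsilon^{-4/(p+1)}\log n\right)\right)$$
words outputs $(1\pm\epsilon)M_p(P)$ with probability at least $0.9$.

The median of $O(\log(1/\delta))$ copies reduces the failure probability to $\delta$. We do not optimize running time.

### Model

The bound $n$ is known and sufficiently large. A word has $O(\log n)$ bits, and each coordinate is a one-word fixed-point number. The upper bounds include all hash seeds. The lower bound holds even if the algorithm has a free random oracle.

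Our sketches use a point only through names of nearby grid cells and its offsets from them. They therefore also work in the model of [1], with real coordinates and truly random hash functions, after cell names are hashed to $O(\log n)$ bits.

Constants may depend on $d,p,\gamma$ and on the constant in the word size. The letter $C$ denotes such a constant, and $o(1)$ refers to $n\to\infty$.

### Ideas and credit

From [1] we take exponential lower envelopes, the subsampling of active cells, and the idea of proving a packing bound along chains of increasingly heavy cells. The upper bound adds four ingredients.

1. We prove a packing bound that is sharp up to a constant (Section 2).
2. We use an unbiased estimator on cells of constant size. This removes $d$ from the exponent of $1/\epsilon$. The estimator is a weighted form of the random-order proof of the Caro–Wei bound [7].
3. We show that the envelope has $O(1)$ pieces per cell on average, using Minty's parametrization of monotone relations [8].
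4. We store almost everything at very low precision and correct the bias from a small, accurate subsample, as in multilevel Monte Carlo [9].

The lower bound uses a point set of constant diversity that hides all but one location of a large region. We combine it with augmented indexing [10] and a reconstruction argument in the style of Dinur and Nissim [11].

Theorem 2 is a reduction to $F_{p+1}$. It uses local expansions as in the fast Gauss transform [12], and random signs as in join-size sketches [13].

We use three published results as black boxes.

* **Distinct elements [4].** Over a universe of size $\mathrm{poly}(n)$, the number of distinct elements can be estimated within a factor $2$, with probability $0.99$, in $O(\log n)$ bits.
* **Limited independence [5].** Let $\kappa\ge4$ be even, and let $X$ be a sum of $\kappa$-wise independent $[0,1]$-valued variables with $\mathbf EX=\mu$. Then $\Pr[|X-\mu|\ge A]\le8\big((\kappa\mu+\kappa^2)/A^2\big)^{\kappa/2}$.
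* **Frequency moments [6].** Fix $q>2$. Suppose $z\in\mathbb Z^N$ is given by $\mathrm{poly}(N)$ signed updates of magnitude $\mathrm{poly}(N)$. Then $\|z\|_q^q$ can be $(1\pm\epsilon)$-approximated, with any fixed success probability below $1$, in $O(N^{1-2/q}(\epsilon^{-2}+\epsilon^{-4/q}\log N))$ words.

### Notation

Put
$$L=\ln n,\qquad Q=\big(L/\sqrt{\ln L}\big)^d,\qquad H=\lceil10L\rceil,\qquad R=\sqrt{2H}+\sqrt d .$$
Then $s(n,\epsilon)=\Theta(\epsilon^{-2}Q\ln L)$, and $Q\ln L\ge L$.

A *cell* is a cube $c+[0,1)^d$, identified with its corner $c\in\mathbb Z^d$. Let $n_c$ be the number of stream points in $c$, and let $w_c=\sum_{x_i\in c}1/D_i$. For $x_i\in c$ we have $D_i\ge e^{-d}n_c$, so $w_c\le e^d$.

Cells $c,c'$ are *near* if $|c-c'|\le R$. Each cell is near $V=\Theta(L^{d/2})$ cells. Points in cells that are not near have squared distance greater than $2H$. A cell is *active* if it is near a cell occupied by a point of $P$. Let $U$ be the number of active cells.

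## 2. A sharp packing bound

**Lemma 3.** $U=O(Q\cdot\mathrm{DI}(P))$.

*Proof.* If $x\in c$ and $x'\in c'$, then $|x-x'|^2\ge|c-c'|^2/2-d$. Put $C_1=e^d\sum_{v\in\mathbb Z^d}e^{-|v|^2/4}$. For $x_i\in c$,
$$D_i\le e^d\sum_{c'}n_{c'}e^{-|c-c'|^2/2}\le C_1\max_{c'}n_{c'}e^{-|c-c'|^2/4}.$$
For an occupied cell $c$, let $c^+$ attain this maximum. Summing $1/D_i$ over $x_i\in c$ and rearranging gives
$$\ln\frac{n_{c^+}}{n_c}\ge\frac{|c-c^+|^2}4+\ln\frac1{C_1w_c}.\tag{1}$$

Start at any occupied cell $c_0$ and set $c_{t+1}=c_t^+$. Let $T$ be the first index with $\sum_{t\le T}w_{c_t}>1/(eC_1)$. By (1), each step before $T$ multiplies the occupancy by at least $e$. So $T$ is finite and $c_0,\dots,c_T$ are distinct.

If $T\ge1$, sum (1) over $t<T$ and apply the AM–GM inequality to the $w_{c_t}$:
$$L\ge\frac14\sum_{t<T}|c_{t+1}-c_t|^2+T\ln(eT).$$
Thus $T=O(L/\ln L)$. By Cauchy–Schwarz, the path has length at most $\sqrt{4TL}\le\rho:=CL/\sqrt{\ln L}$. Hence the cells within distance $\rho$ of any occupied cell have total weight more than $1/(eC_1)$.

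Take a maximal set of occupied cells with pairwise distances greater than $2\rho$. It has at most $eC_1\mathrm{DI}(P)$ members. Every active cell is within $2\rho+R=O(\rho)$ of a member, and $\rho^d=O(Q)$. ∎

## 3. Estimating the weight of one cell

### 3.1 Survivors

Let $E_1,\dots,E_m$ be independent exponential variables of rate $1$. Call $u_j=\ln E_j$ the *rank* of $j$. Define
$$f_j(y)=u_j+|y-x_j|^2,\qquad \Delta_i=\min_{j\ne i}f_j(x_i)-f_i(x_i).$$
Index $i$ *survives* if $\Delta_i>0$. Let $X_c$ be the number of survivors in cell $c$.

**Lemma 4.** We have $\mathbf EX_c=w_c$ and $\mathbf EX_c^2=O(w_c)$. For $0<\delta\le1$, the probability that some $x_i\in c$ has $|\Delta_i|\le\delta$ is $O(\delta)$.

*Proof.* The variable $\min_{j\ne i}e^{f_j(x_i)}$ is exponential of rate $D_i-1$ and is independent of $E_i$. So for $\lambda>0$,
$$\Pr[\Delta_i>-\ln\lambda]=\frac{\lambda}{\lambda+D_i-1}.$$
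Taking $\lambda=1$ gives the mean. Taking $\lambda=e^{\pm\delta}$ gives $\Pr[|\Delta_i|\le\delta]\le(e^\delta-e^{-\delta})/D_i$. Since $w_c\le e^d$, the last claim follows.

If $i$ and $j$ both survive in $c$, then $E_j\le e^dE_i$. Given $E_i=t$, index $i$ survives with probability $e^{-t(D_i-1)}$. Given also that it survives, $E_j$ is distributed as $tK(x_i,x_j)$ plus a rate-one exponential. It is then at most $e^dt$ with probability at most $e^dt$. Hence
$$\mathbf EX_c^2\le\sum_{x_i\in c}\int_0^\infty e^{-tD_i}(1+e^dtn_c)\,dt=\sum_{x_i\in c}\Big(\frac1{D_i}+\frac{e^dn_c}{D_i^2}\Big)\le(1+e^{2d})w_c.\qquad∎$$

### 3.2 Envelope lists

Fix a precision $\eta\le1/L$ that is a power of two. Round $u_j$ and the coordinates of $x_j$ down to multiples of $\eta$, obtaining $\tilde u_j$ and $\tilde x_j$. This keeps each point in its cell. Put $\tilde f_j(y)=\tilde u_j+|y-\tilde x_j|^2$.

The *grid points* of a cell $c$ are its points in $\eta\mathbb Z^d$. At time $t$, the *competitors* for $c$ are the indices $j\le t$ whose cells are near $c$. A competitor $j$ *wins* at a grid point $y$ of $c$ if it is the earliest competitor minimizing $\tilde f_j(y)$, and $\tilde f_j(y)\le H$.

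The *list* of $c$ holds, in arrival order, the entries $(\tilde u_j,\tilde x_j-c)$ of the competitors that win at some grid point of $c$. Let $N_c(t)$ be its length at time $t$.

To maintain the list, append each new competitor and delete the entries that win nowhere. This is valid because an index that does not win at $y$ never wins there later. The update does not need the name of $c$.

The *output* of the list is the number of its final entries such that $\tilde x_j\in c$ and $j$ wins at $\tilde x_j$.

Call the ranks *regular* if all $|u_j|\le H$. This fails with probability at most $2n^{-9}$. With regular ranks, a point whose cell is not near $c$ has $f_j>H$ and $\tilde f_j>H$ throughout $c$. In that case a winner at $y$ minimizes $\tilde f_j(y)$ over all $j\le t$.

**Lemma 5.** The output of the list of $c$ differs from $X_c$ with probability $O(\eta\sqrt L+n^{-9})$.

*Proof.* Assume the ranks are regular, and let $x_i\in c$. Every competitor $j$ satisfies $|\tilde f_j(\tilde x_i)-f_j(x_i)|\le\delta:=C\eta R$. Every other $j$ has $f_j(x_i)>H\ge f_i(x_i)$. Also $\tilde f_i(\tilde x_i)\le H$. So if $|\Delta_i|>2\delta$, then $i$ wins at $\tilde x_i$ exactly when it survives. Apply Lemma 4. ∎

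A list receives entries from up to $V$ cells. Nevertheless its average length is constant.

**Lemma 6.**

(a) For every time $t$, $\ \sum_{c\text{ active}}\mathbf EN_c(t)=O(U)$.

(b) For every cell $c$ and every $s\ge1$, $\ \Pr[\max_tN_c(t)>sV]\le CVLe^{-s/C}$.

*Proof.* Fix near cells $c,c'$, and let $J_t=\{j\le t:x_j\in c'\}$. For $x_j\in c'$, the variable $v_j=e^{f_j(c)}$ is exponential of rate $\lambda_j=K(c,x_j)$. Write $\Lambda_t=\sum_{j\in J_t}\lambda_j$.

Put $\varphi(y)=|y-c'|^2-|c-c'|^2$. Then
$$f_j(y)-f_j(c)-\varphi(y)=-2(y-c)\cdot(x_j-c').$$
For $y\in c$, rounding changes $f_j(y)$ by $O(\eta R)\le1$. So, with $b=2d+1$,
$$|\tilde f_j(y)-\ln v_j-\varphi(y)|\le b\qquad(y\in c,\ x_j\in c').\tag{2}$$
In particular, if $j\in J_t$ wins somewhere in $c$ at time $t$, then
$$v_j\le e^{2b}\min_{i\in J_t}v_i.\tag{3}$$

*Part (b).* Once positive, $\Lambda_t$ lies in $[n^{-C},n]$. Split these times into $O(L)$ intervals $[t_0,t_1]$ with $\Lambda_{t_1}\le2\Lambda_{t_0}$. Fix one interval and put $a=s/(12e^{2b})$.

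Except with probability $e^{-a}$, we have $\min_{i\in J_{t_0}}v_i\le a/\Lambda_{t_0}$. By (3), every winner from $c'$ during the interval then has $v_j\le e^{2b}a/\Lambda_{t_0}$. The number of $j\in J_{t_1}$ satisfying this inequality is a sum of independent indicators with mean at most $s/6$. By the Chernoff bound it exceeds $s$ with probability at most $2^{-s}$. Take a union bound over the intervals and over $c'$.

*Part (a).* Fix $t$, and let $N_{c,c'}$ count the entries from $c'$ in the list of $c$. We first show that
$$\mathbf EN_{c,c'}\le C\Pr[N_{c,c'}\ge1].\tag{4}$$
Assume $J_t\neq\emptyset$, and condition on the ranks outside $J_t$. Let $\Phi(y)$ be the minimum of $H$ and of $\tilde f_i(y)$ over competitors $i\notin J_t$. Let $\tau$ be the maximum of $e^{\Phi(y)-\varphi(y)}$ over the grid points of $c$.

If some $j\in J_t$ has $v_j<e^{-b}\tau$, then by (2) a member of $J_t$ wins at the maximizing point. Thus
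$$\Pr[N_{c,c'}\ge1]\ge1-\exp(-e^{-b}\tau\Lambda_t)=\Omega(\min\{1,\tau\Lambda_t\}).$$
Conversely, a winner $j\in J_t$ satisfies $v_j\le e^b\tau$, which has probability at most $e^b\tau\lambda_j$. It also satisfies (3), which has probability at most $e^{2b}\lambda_j/\Lambda_t$. Summing over $j$ gives $\mathbf EN_{c,c'}=O(\min\{1,\tau\Lambda_t\})$. This proves (4).

It remains to count the pairs $(c,c')$ with $N_{c,c'}\ge1$. Irregular ranks contribute at most $2n^{-9}UV\le U$ to the expected count, so assume the ranks are regular.

For each such pair choose a witness $(y,x)$, where $y\in c$ and $x\in c'$ is the rounded position of the winner at $y$. Winners are global minimizers. For two witnesses $(y,x)$ and $(y',x')$, adding the two minimality inequalities gives
$$|y-x|^2+|y'-x'|^2\le|y-x'|^2+|y'-x|^2,$$
that is, $(y-y')\cdot(x-x')\ge0$. Therefore
$$|y-y'|\le|(y+x)-(y'+x')|.$$
If the two pairs of cells have the same sum $c+c'$, the right side is at most $2\sqrt d$. So only $O(1)$ pairs share any given sum.

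Finally, the cell $\lfloor(c+c')/2\rfloor$ is within $R/2+\sqrt d\le R$ of the occupied cell $c'$, so it is active. There are thus at most $2^dU$ sums, and $O(U)$ pairs. With (4), this proves (a). ∎

## 4. The algorithm: proof of Theorem 1(a)

If $\epsilon<n^{-1/2}$, store the stream in $O(nL)=O(s(n,\epsilon))$ bits. From now on assume $\epsilon\ge n^{-1/2}$.

### 4.1 Description

Let $a=4d+9$. We use two kinds of lists.

* A *coarse* list has precision $\Theta(L^{-a})$ and length cap $B_0=\lceil L^{2d/3}\rceil$.
* A *fine* list has precision $\Theta(n^{-10})$ and length cap $B_1=\lceil L^{d+2}\rceil$.

A list that would exceed its cap is permanently replaced by a marker of length $0$ and output $0$. By Lemmas 5 and 6(b),
$$\Pr[\text{coarse output}\ne X_c]=O(L^{1-a}),\qquad\Pr[\text{fine output}\ne X_c]=O(n^{-9}).\tag{5}$$

Let $k=\lceil C_2\epsilon^{-2}Q\rceil$ for a large constant $C_2$. An *item* is a pair $\alpha=(c,r)$ of a cell and a number $r\in[k]$. It is active if $c$ is, so there are $kU\le n^3$ active items. Each item has its own independent ranks, drawn as the points arrive. Write $X_\alpha$ for $X_c$ computed with these ranks.

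Choose three independent hash functions, each with an $O(L)$-bit seed.

* A *level* $\ell(\alpha)\in\{0,\dots,\lceil3\log_2n\rceil\}$, with $\Pr[\ell(\alpha)\ge j]=2^{-j}$ in this range. Levels are $\kappa$-wise independent for a large even constant $\kappa$.
* A pairwise independent uniform value $g(\alpha)\in[G]$, where $G=\Theta(kL^a)$ is a power of two. The *key* of $\alpha$ is $(\ell(\alpha),g(\alpha))$.
* A pairwise independent marking of keys as *audited*, each with probability $\pi=\Theta(L^{-d-3})$, a power of two.

Levels and short hashed names are used as in [4]. The algorithm also keeps a threshold $\ell_0$, initially $0$.

**Update.** When $x_t$ arrives, feed all cells near its cell to an independent distinct-elements sketch. Then, for each item $\alpha=(c,r)$ with $c$ among these cells and $\ell(\alpha)\ge\ell_0$, do the following.

1. Draw the rank $u$ of $t$ for $\alpha$. Abort if $|u|>H$.
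2. Feed $(u,x_t-c)$ to the coarse list stored under the key of $\alpha$.
3. If that key is audited, also feed $(u,x_t-c)$ to a fine list stored under the full name $\alpha$.

Lists are created when first needed. Items with the same key share one coarse list, which may corrupt its output.

**Budgets.** For a large constant $C_3$, the number of coarse lists plus their total length may not exceed $C_3k$. The number of fine lists may not exceed $C_3\pi k$. If a step would violate a budget, first delete all lists of level $\ell_0$ and increment $\ell_0$. Repeat as needed, and drop the step if its own level is deleted.

**Output.** Let $\tilde U\ge1$ be the estimate of $U$. Put $\ell^*=\lfloor\log_2\tilde U\rfloor$ and $\theta=2^{-\ell^*}$. Fail if $\ell_0>\ell^*$.

For each stored key $z$ of level at least $\ell^*$, let $Y_z$ be the output of its coarse list. Let $Z_z$ be the sum of the fine outputs of the active items with key $z$. We define $Z_z$ for all these keys, although the algorithm knows it only for audited ones. Return
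$$\frac1{\theta k}\Big(\sum_zY_z+\frac1\pi\sum_{z\text{ audited}}(Z_z-Y_z)\Big).\tag{6}$$

### 4.2 Space

A coarse entry takes $O(\log L)$ bits. The stored keys form a set of size $O(k)$ in a universe of size $kL^{O(1)}$. Encoding the gaps between consecutive keys therefore takes $O(k\log L)$ bits.

A fine list and its name take $O(B_1L)$ bits, so all fine lists take $O(\pi kB_1L)=O(k)$ bits. The seeds and the distinct-elements sketch take $O(L)$ bits. The total is $O(k\log L)=O(s(n,\epsilon))$.

A list can be updated within this space by scanning the grid points one at a time. A rounded rank can be sampled to total variation error $n^{-10}$ from $O(L)$ random bits. At most $n^3$ ranks are drawn, so this error is negligible.

### 4.3 Correctness

Condition on a value $\tilde U\in[U/2,2U]$; the estimate lies in this range with probability $0.99$. Then $1/(2U)\le\theta\le4/U$. Let $S$ be the set of active items of level at least $\ell^*$, so $\mathbf E|S|=\theta kU\le4k$.

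We analyze the *ideal run*, in which the threshold is fixed at $\ell^*$ and there are no budgets or aborts. With probability $1-O(n^{-6})$, all active items have regular ranks. Lists of different levels never interact. So if the ranks are regular and the ideal run stays within the budgets, the real threshold never passes $\ell^*$, and both runs give the same output.

Let $m_z$ be the number of items of $S$ with key $z$. By pairwise independence,
$$\mathbf E\sum_zm_z(m_z-1)\le(4k)^2/G=O(kL^{-a}).\tag{7}$$

**Step 1: the budgets hold at all times.** There are at most $|S|$ coarse lists. The final number of fine lists has mean at most $4\pi k$. The coarse lists with $m_z\ge2$ always have total length at most $B_0\sum_zm_z(m_z-1)$, which has mean $o(k)$. By Markov's inequality, these three quantities are $O(k)$, $O(\pi k)$ and $O(k)$ with probability $0.99$.

It remains to bound the lengths of the unshared coarse lists. Let $N_\alpha(t)$ be the length of the uncapped coarse list that item $\alpha$ would have on its own.

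With regular ranks there are only $L^{O(1)}$ possible coarse entries. Each enters this list at most once, because ties go to the earlier index. So the expected number of insertions into the list is at most some $I=L^{O(1)}$, whose exponent depends only on $d$.

The expected number of insertions, summed over all active items, is thus at most $IkU$ in total and at most $kU$ at any one time. Greedily choose times $0=t_0<\dots<t_h=m$, with $h\le I+1$, so that this expectation is at most $2kU$ on each $(t_i,t_{i+1}]$.

Fix $i$, and for active $\alpha$ put
$$W_\alpha=\mathbf 1[\alpha\in S]\cdot\min\Big\{B_0,\max_{t_i\le t\le t_{i+1}}N_\alpha(t)\Big\}.$$
The maximum is at most $N_\alpha(t_i)$ plus the number of insertions in $(t_i,t_{i+1}]$. By Lemma 6(a),
$$\mathbf E\sum_\alpha W_\alpha=O(\theta kU)=O(k).$$
The $W_\alpha$ are $\kappa$-wise independent and lie in $[0,B_0]$, and $B_0/k\le L^{-1/4}$. By the limited-independence bound, their sum exceeds its mean by $k$ with probability
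$$O\big((B_0/k)^{\kappa/2}\big)=O(L^{-\kappa/8}).$$
For large $\kappa$ this is $o(1/I)$. A union bound over $i$ covers all times. It also covers states in the middle of an update, since any two consecutive times lie in a common closed interval. So for large $C_3$ the budgets hold throughout with probability $0.99-o(1)$.

**Step 2: the sampling error.** Let $\Sigma=\sum_{\alpha\in S}X_\alpha$. By Lemma 4 and pairwise independence, $\Sigma$ has mean $\mu=\theta k\,\mathrm{DI}(P)$ and variance $O(\mu)$. By Lemma 3,
$$\mu\ge\frac{k\,\mathrm{DI}(P)}{2U}=\Omega(C_2\epsilon^{-2}).$$
For large $C_2$, Chebyshev's inequality gives $|\Sigma-\mu|\le\epsilon\mu/2$ with probability $0.99$. By (5) and a union bound over the active items, $\sum_zZ_z=\Sigma$ with probability $1-O(n^{-6})$.

**Step 3: the audit error.** Condition on everything except the audit marks. The expression in parentheses in (6) then has mean $\sum_zZ_z$ and variance at most $\pi^{-1}\sum_z(Z_z-Y_z)^2$.

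If $m_z=1$, then $(Z_z-Y_z)^2\le B_1^2$, and this term vanishes unless the item's own coarse and fine outputs differ. If $m_z\ge2$, then
$$(Z_z-Y_z)^2\le B_1^2m_z^2\le2B_1^2m_z(m_z-1).$$
By (5) and (7), the expected conditional variance is
$$O(\pi^{-1}B_1^2\,kL^{1-a})=O(\epsilon^{-2}L^{4d+8-a})=o(\epsilon^{-2})=o(\epsilon^2\mu^2).$$
So the audit error is at most $\epsilon\mu/2$ with probability $1-o(1)$.

Altogether, (6) equals $(1\pm\epsilon)\mathrm{DI}(P)$ with probability at least $0.97-o(1)$. ∎

## 5. The lower bound: proof of Theorem 1(b)

### 5.1 A gadget

Alice will store $\Theta(Q)$ numbers of $\Theta(\log L)$ bits each, as displacements of small point sets. Bob will suppress all of these sets but one, and compare its displacement with a threshold.

If $d=1$, the *rod* is $\mathcal R=\{0\}$. If $d\ge2$, it is $\mathcal R=\{je_2:0\le j<2^{d+1}\}$. Let $\beta=\mathrm{DI}(\mathcal R)$. Then $\beta=1$ if $d=1$. Otherwise $\beta\ge2^d$, because $\sum_{j\in\mathbb Z}e^{-j^2}<2$.

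In this section we use the parameters
$$a=\lceil\sqrt{\ln L}\rceil,\quad b=\lceil L^{1/3}\rceil,\quad h=\lfloor\tfrac16\log_2L\rfloor,\quad W=\lceil e^{a^2}L^{d+1}\rceil,\quad M=\Big\lfloor\frac{\gamma L}{2d\ln W}\Big\rfloor .$$
Note that $\ln W=\Theta(a^2)$ and $aM=\Theta(L/\sqrt{\ln L})$.

**Alice's points.** For a constant integer $\lambda\ge|\mathcal R|$, the *slots* are the $v\in4\lambda\mathbb Z^d$ with $|v|_\infty\le aM/4$. There are $\Theta(Q)$ slots. For each slot, Alice holds an $h$-digit binary fraction $\xi_v\in[0,1)$. Her set is
$$\mathcal A=\bigcup_v\,(v+\xi_ve_1+\mathcal R).$$
Choose $\lambda$ large enough that, at every point of a rod, the other rods contribute total density at most $0.01$.

**Bob's points.** Bob holds a slot $v$ and a threshold $\tau\in[-1,1]$ that is an odd multiple of $2^{-h-1}$. In coordinates centered at $v$, his multiset $\mathcal B$ has three parts.

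* The *bowl* has $W^{|z|_1}$ copies of $az$, for each $z\in\mathbb Z^d$ with $b/(8d)\le a|z|_\infty\le aM$.
* The *walls* have $\lceil e^{b^2}\rceil$ copies of each of the $2d$ points $\pm(b+2\lambda)e_i$.
* The *probe* has $\lceil e^{b^2}\rceil$ copies of $(b+\tau)e_1$.

**Lemma 7.** For large $n$, the multiset $\mathcal A\cup\mathcal B$ has at most $n^\gamma$ points, $\mathrm{DI}(\mathcal B)\le5.01\beta$, and
$$\big|\mathrm{DI}(\mathcal A\cup\mathcal B)-\mathrm{DI}(\mathcal B)-\beta\,\mathbf 1[\xi_v<\tau]\big|\le\beta/50 .$$

*Proof.* The bowl has at most $L^d$ sites, each of multiplicity at most $W^{dM}\le n^{\gamma/2}$. There are $n^{o(1)}$ other points. This gives the size bound.

*Bob's points.* A group of coincident points contributes at most $1$ to DI. Suppose a bowl site $az$ has some $|z_i|<M$. Moving that coordinate one step away from zero gives a bowl site at distance $a$ with $W$ times the multiplicity. So the site $az$ contributes at most $e^{a^2}/W\le L^{-d-1}$. Only $2^d$ sites have no such coordinate. Hence
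$$\mathrm{DI}(\mathcal B)\le2^d+2d+1+o(1)\le5.01\beta .$$
Each point of $\mathcal B$ has density at least $W\geq L^{d+1}$, and $|\mathcal A|=O(L^d)$. So adding $\mathcal A$ changes the total contribution of Bob's points by $o(1)$.

*Rods in other slots.* A point $y$ of such a rod has $3\lambda\le r\le aM$, where $r=|y|_\infty$.

Suppose first that $r\le b/(4d)$, and say $y_i=r$; the case $y_i=-r$ is symmetric. The wall at $(b+2\lambda)e_i$ gives $y$ density at least
$$\exp\big(2b(r-2\lambda)-|y-2\lambda e_i|^2\big)\ge\exp(2br/3-dr^2)\ge e^b .$$
If instead $r>b/(4d)$, a nearest point of $a\mathbb Z^d$ is a bowl site. It gives $y$ density at least $W^{b/(8da)}e^{-da^2/4}\ge e^{\Omega(b)}$. So all these rods together contribute $O(L^d)e^{-\Omega(b)}=o(1)$.

*The rod in slot $v$.* Its points $y$ satisfy $|y|_\infty\le\lambda$. Each wall gives them density at most $2e^{-2b}$.

Every bowl site has $|z|\ge b/(8da)\to\infty$. So it gives density at most
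$$\exp\big(O(a^2|z|)-a^2|z|^2/4\big)\le e^{-\Omega(b^2)}.$$
Thus the walls and the bowl together give density $o(1)$.

The probe gives density $\Theta(e^{2b(\xi_v-\tau)})$, and $b|\xi_v-\tau|\ge L^{1/6}/2$. If $\xi_v>\tau$, the rod therefore contributes $o(1)$. If $\xi_v<\tau$, each of its points receives density at most $0.01+o(1)$ from outside the rod. The rod then contributes between $0.99\beta-o(1)$ and $\beta$. ∎

The gadget has $\Omega(Q)$ occupied cells and constant diversity, so it also shows that Lemma 3 is sharp.

### 5.2 The reduction

Suppose an algorithm uses $\mathsf s$ bits. The median of a constant number of copies uses $O(\mathsf s)$ bits and fails with probability at most $10^{-4}$.

Let $k=\max\{1,\lfloor(1500\epsilon)^{-2}\rfloor\}$. Use $k$ gadgets, translating the $t$-th by $tne_1$. There are at most $kn^\gamma\le n$ points, and all coordinates have $O(\log n)$ bits. Different gadgets are at distance at least $n/2$. Since all densities are at least $1$, their interactions change DI by at most $n^2e^{-n^2/4}$, which is negligible below.

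Let $N=\Theta(Q\log L)$ be $h$ times the number of slots. Alice has a uniformly random matrix $Y\in\{0,1\}^{k\times N}$. Row $t$ lists the digits of the numbers $\xi_v^{(t)}$ of gadget $t$, slot by slot, most significant digit first. She streams her points and sends the memory state $\Pi$ to Bob.

**Claim.** For every $i$, from $\Pi$ and the first $i-1$ columns of $Y$, Bob can guess column $i$ with an expected fraction of errors at most $0.03$.

*Proof.* Column $i$ holds digit $j$ of some slot $v$. Bob knows the first $j-1$ digits of each $\xi_v^{(t)}$. Let $\tau_t$ be the value of this prefix plus $2^{-j}-2^{-h-1}$. Then $Y_{t,i}=0$ exactly when $\xi_v^{(t)}<\tau_t$.

If $k=1$, Bob appends his multiset for $(v,\tau_1)$. By Lemma 7, the diversity is at least $\mathrm{DI}(\mathcal B)+0.98\beta$ in one case and at most $\mathrm{DI}(\mathcal B)+0.02\beta$ in the other. He knows both numbers. Their ratio is at least
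$$\frac{5.99}{5.03}>\frac{13}{11}\ge\frac{1+\epsilon}{1-\epsilon},$$
so a correct estimate reveals the bit.

Now let $k>1$. For each $\sigma\in\{\pm1\}^k$, Bob runs a separate continuation from $\Pi$. In gadget $t$ he uses slot $v$, with threshold $\tau_t$ if $\sigma_t=1$ and threshold $-2^{-h-1}$ otherwise.

Let $g_t^+$ and $g_t^-$ be the values of $\mathrm{DI}(\mathcal A\cup\mathcal B)-\mathrm{DI}(\mathcal B)$ in gadget $t$ for these two thresholds. Put $g_t=(g_t^+-g_t^-)/\beta$. By Lemma 7,
$$|g_t-(1-Y_{t,i})|\le0.04 .$$

Each continuation has diversity at most $7\beta k$. Bob subtracts the known terms $\mathrm{DI}(\mathcal B)$ from the estimates for $\sigma$ and $-\sigma$, takes the difference, and divides by $\beta$. With probability at least $1-2\cdot10^{-4}$, this answer is within $15\epsilon k$ of $\langle\sigma,g\rangle$. By Markov's inequality, with probability at least $0.98$ this holds for at least $99\%$ of all $\sigma$. Assume that it does.

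Bob picks any $g'\in\mathbb R^k$ such that $\langle\sigma,g'\rangle$ is within $15\epsilon k$ of his answer for at least $99\%$ of all $\sigma$. Put $z=g-g'$. Then $|\langle\sigma,z\rangle|\le30\epsilon k$ for at least $98\%$ of all $\sigma$.

For uniform $\sigma$, we have $\mathbf E\langle\sigma,z\rangle^2=|z|^2$ and $\mathbf E\langle\sigma,z\rangle^4\le3|z|^4$. The Paley–Zygmund inequality gives $\Pr[|\langle\sigma,z\rangle|\ge|z|/2]\ge3/16$. Hence $|z|\le60\epsilon k$, and so $|z|^2\le0.0016k$.

Bob guesses $Y_{t,i}=0$ when $g'_t>1/2$. An error requires $|z_t|\ge0.46$, so he makes fewer than $0.01k$ errors. Adding the failure probability $0.02$ proves the claim. ∎

Let $\mathsf H$ denote entropy, conditioned on the shared random string, and let $\mathsf H_2$ be the binary entropy function. By the claim, Fano's inequality and concavity,
$$\mathsf H(Y_{\cdot,i}\mid\Pi,Y_{\cdot,<i})\le k\,\mathsf H_2(0.03)\le k/2 .$$
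The chain rule gives $\mathsf H(Y\mid\Pi)\le kN/2$. Since $\mathsf H(Y)=kN$, the state $\Pi$ has at least $kN/2$ bits. Therefore $\mathsf s=\Omega(kN)=\Omega(\epsilon^{-2}Q\log L)$. ∎

## 6. Higher moments: proof of Theorem 2

Put $q=p+1$ and
$$S(\epsilon)=n^{1-2/q}\big(\epsilon^{-2}+\epsilon^{-4/q}\log n\big).$$
If $\epsilon<n^{-1/q}$, then $S(\epsilon)\ge n$ and we store the stream. So assume $\epsilon\ge n^{-1/q}$.

### 6.1 Sums of products

**Lemma 8.** Let $x^{(0)},\dots,x^{(p)},y$ be integer vectors over a universe of size $\mathrm{poly}(n)$, given by $\mathrm{poly}(n)$ updates of magnitude $\mathrm{poly}(n)$. Suppose that at the end $0\le x_c^{(l)}\le y_c$ for all $l$ and $c$, and that $y$ has $O(n)$ nonzero entries. For $\Omega(n^{-1/q})\le\epsilon\le1$, the sum
$$T=\sum_c\prod_{l=0}^px_c^{(l)}$$
can be estimated within $\epsilon\|y\|_q^q$, with probability $0.9$, in $O(S(\epsilon))$ words.

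*Proof.* For the analysis, scale so that $\|y\|_q=1$. Let $N$ be a large constant multiple of $n$, at least the support size of $y$. Hölder's inequality and monotonicity of norms give
$$\|y\|_r^r\le N^{1-\min\{1,r/q\}}\qquad(r\ge1).\tag{8}$$

Take a $q$-wise independent hash function $h$ into $[N]$. Independently, take $4$-wise independent sign functions $s_1,\dots,s_p$, and put $s_0=s_1\cdots s_p$. Define
$$\hat x_b^{(l)}=\sum_{h(c)=b}s_l(c)x_c^{(l)},\qquad z_b=\sum_{h(c)=b}y_c,\qquad\hat T=\sum_{b\in[N]}\prod_{l=0}^p\hat x_b^{(l)} .$$

Expand $\hat T$ over tuples $(c_0,\dots,c_p)$. The constant tuples sum to $T$. In $\mathbf E(\hat T-T)^2$, a pair of nonconstant tuples $(c_l),(c'_l)$ contributes only if
$$\{c_0\}\triangle\{c_l\}=\{c'_0\}\triangle\{c'_l\}\quad\text{for all }l\ge1 .$$
Taking the union over $l$ shows that the two tuples have the same set of entries.

Say this set has $j\ge2$ elements, with multiplicities $r_1,\dots,r_j$ in the two tuples together. Then every $r_i\ge2$, and $\sum_i r_i=2q$. It follows that $\sum_i\min\{1,r_i/q\}\ge1+2/q$. The $j$ elements hash to a common bucket with probability $N^{1-j}$. By (8), each of the $O(1)$ equality patterns contributes at most
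$$N^{1-j}\prod_i\|y\|_{r_i}^{r_i}\le N^{1-\sum_i\min\{1,r_i/q\}}\le N^{-2/q}.$$
So $|\hat T-T|\le\epsilon/2$ with probability $0.99$, if $N/n$ is large enough.

Expand $\mathbf E\|z\|_q^q$ in the same way. Now the multiplicities sum to $q$, so each pattern contributes at most $1$. Thus $\|z\|_q^q=O(1)$ with probability $0.99$.

Finally, the $q$-th finite difference of $t\mapsto t^q$ gives
$$q!\,\hat T=\sum_{I\subseteq\{0,\dots,p\}}(-1)^{q-|I|}\sum_{b\in[N]}\Big(qz_b+\sum_{l\in I}\hat x_b^{(l)}\Big)^q .$$
Since $|\hat x_b^{(l)}|\le z_b$, each quantity in parentheses lies in $[0,2qz_b]$. So each inner sum is the $q$-th frequency moment of an $N$-dimensional vector that depends linearly on the input, and its value is $O(1)$. Estimating these $2^q$ moments by [6], each to relative error $\epsilon/C$ and with failure probability $2^{-q}/100$, gives $\hat T$ within $\epsilon/2$. ∎

### 6.2 Expanding the kernel

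For $v\in\mathbb Z^d$, the function $\exp\big(-\sum_i(v_i+\zeta_i-\xi_i)^2\big)$ is entire in $(\xi,\zeta)\in\mathbb C^{2d}$. On the polydisc of radius $2$ its modulus is at most $Ce^{-|v|^2/2}$. By Cauchy's estimates, for $\xi,\zeta\in[0,1)^d$,
$$K(\xi,v+\zeta)=\sum_{\alpha,\beta\in\mathbb Z_{\ge0}^d}a_{v,\alpha,\beta}\,\xi^\alpha\zeta^\beta,\qquad|a_{v,\alpha,\beta}|\le Ce^{-|v|^2/2}\,2^{-|\alpha|_1-|\beta|_1}.\tag{9}$$

Define the cell moments $\mu_c^\alpha=\sum_{x_i\in c}(x_i-c)^\alpha$, which lie in $[0,n_c]$. For $x_i\in c$,
$$D_i=\sum_{v,\alpha,\beta}a_{v,\alpha,\beta}\,(x_i-c)^\alpha\mu_{c+v}^\beta .$$
Raise this to the power $p$ and sum over $i$. With $\omega=(v_l,\alpha_l,\beta_l)_{l=1}^p$ and $a_\omega=\prod_la_{v_l,\alpha_l,\beta_l}$, we obtain
$$M_p=\sum_\omega a_\omega T_\omega,\qquad T_\omega=\sum_c\mu_c^{\alpha_1+\dots+\alpha_p}\prod_{l=1}^p\mu_{c+v_l}^{\beta_l}.$$
Discard the terms with $a_\omega=0$. By (9),
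$$\sum_\omega|a_\omega|^t=O(1)\quad\text{for every fixed }t>0.\tag{10}$$

Each $T_\omega$ has the form in Lemma 8, with $y_c=n_c+\sum_ln_{c+v_l}$. This vector has at most $qn$ nonzero entries, and
$$0\le T_\omega\le\|y\|_q^q\le q^q\sum_cn_c^q\le q^qe^{pd}M_p .$$
To make the updates integral, round each monomial $(x_i-c)^\alpha$ down to a multiple of $1/n$ and rescale. This changes $T_\omega$ by at most $(q/n)\|y\|_q^q$. By (10), it changes the whole sum by $O(M_p/n)$.

Put $\epsilon_\omega=\epsilon/\sqrt{|a_\omega|}$, which is $\Omega(n^{-1/q})$, and $\delta_\omega=|a_\omega|/(10\sum_{\omega'}|a_{\omega'}|)$. If $\epsilon_\omega\ge1$, estimate $T_\omega$ by $0$. For each of the finitely many other $\omega$, take the median of $O(\log(1/\delta_\omega))$ copies of Lemma 8 with accuracy $\epsilon_\omega$.

With probability at least $0.9$, every $T_\omega$ is then estimated within $O(\epsilon_\omega M_p)$. By (10), the total error is
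$$O\Big(\epsilon M_p\sum_\omega|a_\omega|^{1/2}\Big)=O(\epsilon M_p).$$
Since $S(\epsilon_\omega)=O(|a_\omega|^{2/q}S(\epsilon))$, the total space is
$$O\Big(S(\epsilon)\sum_\omega|a_\omega|^{2/q}\log\frac1{\delta_\omega}\Big)=O(S(\epsilon))$$
words, again by (10). Rescaling $\epsilon$ by a constant completes the proof. ∎

In the range of $\epsilon$ where the lower bound of [1] applies, Theorem 2 is optimal up to a factor $O(\log^3n)$ in bits. We do not determine the logarithmic factors for $M_p$.
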